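# Visibility representations of plane graphs with asymptotically optimal height and width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-vertex plane graph has a visibility representation of height at most $2n/3+o(n)$ and width at most $4n/3+o(n)$. Both bounds are asymptotically tight, so the worst-case area is $(8/9+o(1))n^2$. This settles, up to lower-order terms, the problem of optimizing both dimensions at once. We also disprove the corresponding conjecture for straight-line drawings, that a $\lceil 2n/3\rceil\times\lceil 2n/3\rceil$ grid always suffices.

## 1. Introduction

A *visibility representation* draws vertices as disjoint horizontal segments. Each edge is a vertical segment that joins the segments of its ends and crosses nothing else. Coordinates are integers, and the *height* and *width* are the numbers of rows and columns used. Plane graphs are simple, with a fixed embedding and outer face.

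Ignoring additive constants, the previous results are as follows.

| Source | Height | Width |
|---|---|---|
| Rosenstiehl–Tarjan [9], Tamassia–Tollis [11] | $n$ | $2n$ |
| Kant [5] | $n$ | $3n/2$ |
| Lin–Lu–Sun [6] | $n$ | $22n/15$ |
| Fan–Lin–Lu–Yen [3] | $n$ | $4n/3$ |
| Zhang–He [14] | $2n/3$ | $2n$ |
| Wang–He [12] | $23n/24+O(\sqrt n)$ | $23n/12$ |
| Lower bound, Zhang–He [13] | $2n/3$ | $4n/3$ |

The two lower bounds hold for the same graph. Thus the worst-case area was known to lie between $8n^2/9-O(n)$ and $4n^2/3+O(n)$. He and Zhang [4] state the problem of attaining optimal height and width simultaneously.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C$ such that every $n$-vertex plane graph has a visibility representation of height at most $(2/3+\varepsilon)n+C$ and width at most $(4/3+\varepsilon)n+C$. For fixed $\varepsilon$ it can be found in polynomial time. In particular, the worst-case optimal area is $(8/9+o(1))n^2$.*

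For straight-line drawings, a square grid of side $n-2$ suffices [10], and the optimal bound on a single dimension is $2n/3+O(1)$ [1]. It has been conjectured that side $\lceil 2n/3\rceil$ suffices in both dimensions at once; see [8]. This is false.

**Theorem 2.** *For every $n=4k+1\ge5$ there is an $n$-vertex plane triangulation such that the bounding box of each of its straight-line grid drawings has a side of length at least $3(n-1)/4$.*

We do not obtain an explicit lower-order term or linear running time in Theorem 1. Theorem 2 leaves the optimal *area* of straight-line drawings open [2].

**Outline.** We study a sequence of asymptotically worst triangulations and suppose that it violates Theorem 1. If three disjoint paths from some vertex to the outer triangle must have linear total length, we draw a linear part of the graph at the optimal rate (Section 5). Otherwise the graph can be cut into pieces at negligible cost. Two large groups of pieces can then share rows, which frees one group to optimize only its width (Sections 6 and 7). Both cases contradict the choice of the sequence.

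Averaging over three Schnyder orientations comes from [6], and sharing rows between two chains of vertices comes from [4].

## 2. Solutions and skeletons

We use the following classical result.

**Fact 3** [9, 11]. *Let a plane graph be oriented acyclically, with a unique source and a unique sink that are joined by an outer edge. Then each inner face is bounded by a cycle consisting of two directed paths. If directed paths have at most $H$ vertices and directed cuts have at most $W$ edges, a visibility representation of height at most $H$ and width at most $W$ can be found in linear time.*

A *disc* is a plane graph bounded by a cycle, with triangular inner faces and no chord of that cycle. It is *empty* if it has no inner vertex, in which case it is a triangle. In a nonempty disc, each boundary edge forms a face with an inner vertex.

A disc is *ordered* if its boundary vertices have distinct real heights $y(\cdot)$ and its boundary consists of two increasing paths. A *solution* of an ordered disc consists of heights for the inner vertices and a family of increasing paths, such that:

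1. Adjacent vertices have different heights, and each inner vertex has a lower and a higher neighbor.
2. The paths cover all edges with an inner end, and no boundary vertex is an internal vertex of a path.

Its *cost* is $(h,w)$, where $h$ is the number of distinct heights of inner vertices and $w$ is the number of paths. Costs are compared coordinatewise, and scalar error terms apply to both coordinates. Only the order of the heights matters, and this order may be reversed. By perturbation, we assume that no inner vertex has the height of a boundary vertex.

An *instance* $G$ is an ordered disc bounded by a triangle $a,b,c$, with $y(a)<y(b)<y(c)$. Its size $|G|$ is its number of inner vertices. Call $(\alpha,\beta)$ *attainable* if, for every $\varepsilon>0$, there is $C$ such that every instance has a solution of cost at most
$$(\alpha,\beta)|G|+\varepsilon|G|+C.$$
The attainable pairs form a closed set. If $(\alpha,\beta)$ is attainable, then any $o(m)$ instances of total size $m'\le m$ have solutions of total cost at most $(\alpha,\beta)m'+o(m)$.

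Given a solution of an instance, orient all edges upward. Two more paths cover the outer edges, and a directed path meets a directed cut at most once. Fact 3 therefore gives height at most $h+3$ and width at most $w+2$. Since plane graphs can be triangulated, **it suffices to show that $(2/3,4/3)$ is attainable.**

A *skeleton* of an instance is an induced subgraph $\Sigma$ containing $a,b,c$, with distinct heights, in which each vertex other than $a,b,c$ has a lower and a higher neighbor. By Fact 3, the parts of $G$ in its closed inner faces are ordered discs, called *cells*. Their total boundary length is $O(|V(\Sigma)|)$. Solutions of the cells combine into a solution of $G$, whose cost exceeds the sum of their costs by at most $O(|V(\Sigma)|)$.

A *tripod* at an inner vertex $z$ consists of three paths from $z$ to $a,b,c$, disjoint except at $z$. Tripods exist by 3-connectivity. Define
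$$\rho(G)=\max_z\ \min_{\text{tripods at }z}\ \#\{\text{inner vertices of }G\text{ on the tripod}\},$$
with $\rho(G)=0$ if $G$ is empty.

## 3. From discs to instances

Let $D$ be a nonempty disc whose boundary vertices are partitioned into three paths, called *arcs*. Suppose an inner vertex has at least two neighbors on one arc. Its edges to the first and last of them, together with the subpath between them, bound a *pocket*. The vertex is the *apex* of the pocket and the subpath is its *base*.

By planarity, any two pockets are nested or have disjoint interiors. Every edge of an arc lies in the base of exactly one maximal pocket.

Delete the interiors of the maximal pockets, contract each arc, and identify the two remaining edges of each maximal pocket. Faces outside the pockets remain triangles, and no parallel edges remain. The resulting triangulation is the *core* of $D$.

Cut each maximal pocket along all edges from its apex to its base. The resulting discs are the *subcells*. If $D$ has boundary length $\ell$ and the subcells have boundary lengths $\ell_i$, then counting arc edges gives
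$$\sum_i(\ell_i-2)=\ell-3. \tag{1}$$

**Lemma 4.** *Suppose $D$ is ordered, with arcs $X,Y,Z$, where $X$ lies entirely below $Y$ and $Y$ lies entirely below $Z$. Any solution of the correspondingly ordered core lifts to $D$ so that each subcell is ordered, with its apex above or below its entire base. Together with any solutions of the subcells, it gives a solution of $D$ at an extra cost of one path per subcell.*

*Proof.* Place the inner core vertices that lie below the contracted $Y$ between $X$ and $Y$. Place the others between $Y$ and $Z$. Preserve their order.

The core paths lift, since none passes through a contracted vertex. In a maximal pocket they cover one edge from the apex to the base. The remaining such edges, one per subcell, get their own paths.

The heights along $X$ have a single local minimum, and an apex over $X$ is higher than all of $X$. The symmetric statement holds for $Z$. The arc $Y$ is monotone, and no apex lies within its height range. Hence every subcell is ordered. ∎

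An instance has two *sides*, the intervals $(y(a),y(b))$ and $(y(b),y(c))$. A solution *lies on* a side if all its inner heights do.

**Lemma 5.** *Let $D$ be an ordered disc of boundary length $\ell$. Let $J$ be an open interval between its lowest and highest boundary heights that contains no boundary height. There are at most $\ell-2$ instances, each with a designated side, such that:*

1. *Their inner vertices partition those of $D$.*
2. *Any solutions of them combine into a solution of $D$, with at most $\ell-3$ extra paths and no extra heights.*
3. *If these solutions lie on the designated sides, all inner heights of $D$ can be put in $J$.*

*Proof.* Use induction on $\ell$. An empty disc needs nothing. Otherwise, consider the boundary vertices immediately below and above $J$ in height. One of them, $x$, is neither lowest nor highest. The vertices below $x$, the vertex $x$, and the vertices above $x$ form three arcs.

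Take their core and designate the side containing $J$. Apply induction to each subcell, using the interval between its apex and its base. The order of a subcell does not depend on the core solution: its apex is highest if its base is in the low arc, and lowest otherwise. Lemma 4 and (1) give the counts.

For part 3, lift the core solution into $J$. Each apex then lies in $J$, so the interval used for its subcell can be chosen inside $J$. ∎

**Lemma 6.** *Given an instance $G$ and a side, there are $O(\rho(G))$ instances of total size at most $|G|$ whose arbitrary solutions combine into a solution of $G$ on that side, at extra cost $O(\rho(G))$.*

*Proof.* Assume $G$ is nonempty and, by symmetry, that the side is above $b$. Let $abv$ be an inner face, and let $\Gamma$ be a shortest path from $v$ to $c$ avoiding $a,b$. It has at most $\rho(G)$ inner vertices. Give it increasing heights above $b$, and apply Lemma 5 to the cells of the skeleton on $\Gamma\cup\{a,b\}$.

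Vertices inside the cycle formed by $b$ and $\Gamma$ are automatically above $b$. Vertices inside the cycle formed by $a$ and $\Gamma$ are not adjacent to $b$. Those of them below $v$ can therefore be moved into $(y(b),y(v))$, preserving their order. ∎

## 4. Three Schnyder orientations

**Lemma 7.** *A triangulation with outer vertices $a_1,a_2,a_3$ and $m$ inner vertices has numbers $w_1,w_2,w_3$, of sum at most $4m+3$, with the following property. Whenever the outer triangle is ordered with $a_i$ highest or lowest, there is a solution with at most $w_i$ paths.*

*Proof.* We use these standard facts about Schnyder realizers [10].

- The inner edges split into trees $T_1,T_2,T_3$, where $T_i$ is rooted at $a_i$ and spans all inner vertices. Write $p_i(u)$ for the parent of $u$, and $P_i(u)$ for its path to $a_i$.
- Directing $T_i$ toward its root and the other two trees away from their roots gives an acyclic orientation $O_i$.
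- The three paths $P_i(u)$ meet only at $u$ and determine closed regions $R_i(u)$, with $R_i(u)$ opposite $a_i$. If $v\ne u$ is an inner vertex in $R_i(u)$, then $R_i(v)\subsetneq R_i(u)$.

In $O_i$, the vertex $a_i$ is a sink and the other outer vertices are sources. Every inner vertex has an incoming and an outgoing edge. We may therefore take $w_i$ to be the least number of directed paths covering $O_i$. By Dilworth's theorem there is a set $E_i$ of $w_i$ edges, no two on a common directed path of $O_i$.

Let $S_i$ be the set of inner vertices whose two parent edges outside $T_i$ both belong to $E_i$. The parent edge in $T_i$ forms a directed path with each of the other two. Hence $w_i\le m+|S_i|$. Moreover:

$(*)$ If $u,v\in S_i$ are distinct and $j\ne i$, then $O_i$ has no directed path, even a trivial one, from $v$ to $p_j(u)$.

Indeed, such a path would extend to one containing two edges of $E_i$.

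Suppose that $u,v\in S_1\cap S_3$ are distinct. They cannot each lie in the other's region $R_2$. By symmetry, assume $v\in R_3(u)$. Then $P_3(v)$ meets $P_1(u)\cup P_2(u)$ at some vertex $x$.

If $x\ne u$, then $O_3$ has a path from $v$ through $x$ to $p_1(u)$ or $p_2(u)$. If $x=u$, then $O_1$ has a path from $u$ to $p_3(v)$. Both contradict $(*)$.

Thus any two of the sets $S_i$ share at most one vertex, and $\sum_i|S_i|\le m+3$. ∎

In particular, every instance has a solution. Since it has $3|G|$ inner edges, $(1,3)$ is attainable. The lemma also shows that the three orientations used in [6] already suffice for the optimal width $4n/3+O(1)$.

## 5. Long tripods

**Lemma 8.** *Let $(\alpha,\beta)\ge(2/3,4/3)$ be attainable. For every $\varepsilon>0$ there is $C'$ such that every instance $G$, with $m=|G|$ and $\rho=\rho(G)$, has a solution of cost at most*
$$(\alpha,\beta)(m-\rho)+(2/3,4/3)\rho+\varepsilon m+C'.$$

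*Proof.* Let $C$ be the constant given by attainability for $\varepsilon/2$. The claim is immediate if $\rho\le\delta m$, for a suitable fixed $\delta>0$. So assume that $\rho>\delta m$ and that $m$ is large.

Fix a large integer $k$, to be chosen in terms of $\varepsilon$ and $C$. Below, $O(\cdot)$ hides absolute constants, whereas $O_k(\cdot)$ and $o(\cdot)$ may depend on $k$.

### Step 1: Intervals

Take a vertex $z$ and a minimum tripod at $z$ that realize $\rho$. Its three paths, with $z$ removed, are the *wires*. The tripod divides $G$ into three *strips*, one for each pair of wires.

We assign closed intervals with integer endpoints to the vertices so that, for some integer $d$:

- Adjacent vertices have intersecting intervals.
- The intervals of each wire have positive length and tile $[0,d]$ in order, starting at its outer vertex.
- The interval of $z$ is $[d,\infty)$.
- Every vertex off the tripod has an interval of length one.

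To do so, view the tripod as a minimum-cost flow of value three. Split each $u\ne z$ into an arc $u^-u^+$ of capacity and cost one. Replace edges by uncapacitated arcs $u^+v^-$ of cost zero. Join a source to $a^-,b^-,c^-$ by such arcs, and let $z^-$ be the sink.

Duality gives integer potentials $\pi$, zero at the source, with $\pi(v^-)\le\pi(u^+)$ for each arc $u^+v^-$. The two ends of a used uncapacitated arc have equal potentials. Also, $\pi(u^+)-\pi(u^-)$ is at least one on the wires and at most one elsewhere. Raise $\pi(u^+)$ off the wires to make this difference exactly one. Now take the intervals $[\pi(u^-),\pi(u^+)]$ and $d=\pi(z^-)$.

If an integer in $(0,d)$ is not an endpoint, subtract one from all larger endpoints. This preserves the four properties. Repeating it gives
$$\rho/3\le d\le2m+6.$$

The *level* of a vertex off the tripod is the midpoint of its interval. For a half-integer $t\in(0,d)$, each wire has a unique vertex whose interval contains $t$, called its *gate* at $t$.

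Any two gates at $t$ are joined in their strip by a path whose internal vertices have level $t$. We call such a path a *crossing*. If both gates are outer vertices, take their edge. Otherwise, the vertices whose intervals contain $t$ separate the two boundary arcs of the strip between the gates. As the strip is triangulated, the Hex lemma shows that this separator contains a path between the gates.

### Step 2: Thickening the wires

Choose an integer $s$ with $3(k+3)/\sqrt s\le k^{-4}$, and put $K=k^2$ and $N=K^s$.

Let $t_0=1/2$. For $1\le j\le N$, choose a half-integer $t_j\in[jd/N-\sqrt m,\ jd/N)$ such that only $O(\sqrt m)$ intervals meet $[t_j-\frac12,t_j+\frac12]$. This is possible by averaging. Call the vertices with these intervals *near*; there are $o(m)$ in total. From now on, gates are taken only at the points $t_j$, so there are $O_k(1)$ gates.

*Slab $j$* is the interval $(t_{j-1},t_j)$. Its length is at most $3m/N$. It is *light* if $j\ge2$ and at most $km/N$ vertices have their level in it. At most $N/k+1$ slabs are not light.

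Each wire has a *piece* in each slab, initially its subpath between the two gates. In a light slab, repeat the following as long as possible. Add to one of the three pieces a path with two distinct ends in that piece, whose interior is nonempty and consists of unused vertices with level in the slab. The union of the pieces of a wire is a *thick wire*. We need three properties.

**(a)** *Each piece can be linearly ordered so that every edge induced by it lies on an increasing path from its first gate to its last.*

Insert each added path monotonically between its ends. The property is preserved when consecutive pieces are concatenated. If the two gates coincide, the piece is a single vertex.

**(b)** *The edges between two thick wires form a forest.*

Draw the outer triangle and the tripod, and add the paths one at a time. Each strip meets only its own two thick wires. Within it, exactly one face meets both. That face is bounded by a path in each thick wire, the vertex $z$, and an outer edge; adding a path in this face merely reroutes one of the two boundary paths. Thus the edges in question are noncrossing edges between two disjoint arcs of a cycle, and they form a forest.

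**(c)** *Only $O(m/k)+o(m)$ vertices of the thick wires have a neighbor outside the thick wires.*

Slabs that are not light contribute $O(m/k)$ vertices. Gates and near vertices contribute $o(m)$.

In a light slab, consider a component of the unused vertices with level in the slab. By maximality it has at most one neighbor in each piece. It lies in one strip, so it has at most two neighbors in the pieces altogether. By 3-connectivity it has another neighbor, whose level must be $t_{j-1}$ or $t_j$. The component therefore contains a near vertex. So there are $o(m)$ such components, and each contributes at most two vertices. This proves (c).

### Step 3: Windows of nearly constant density

The *mass* of a piece is its number of non-gate vertices. These masses form a vector $x\in\mathbb R^{3N}$ with entries at most $(k+3)m/N$.

Let $x^{(i)}$ be obtained by averaging, on each wire, over the aligned runs of $K^i$ slabs. The differences $x^{(i)}-x^{(i+1)}$, for $0\le i<s$, are projections of $x$ onto mutually orthogonal subspaces. Hence, for some $i$,
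$$\|x^{(i)}-x^{(i+1)}\|_1\le\sqrt{3N/s}\,\|x\|_2\le m/k^4. \tag{2}$$

For this $i$, call the runs of $K^i$ slabs *blocks* and the runs of $K^{i+1}$ slabs *windows*. Concatenate the pieces of each wire within a block. The *interior* of such a piece excludes its two end gates. Interiors belonging to different blocks are nonadjacent, because their intervals are disjoint.

In a window, let $p\ge q\ge r$ be the average masses per block of the three wires, and put $\sigma=p+q+r$. The window has mass $K\sigma$. It is *good* if $\sigma>0$ and, in every block, the mass of each wire is within $\sigma/k$ of its average.

A window that is not good contributes at least $\sigma/k$ to the left side of (2). All such windows together therefore have mass at most $m/k$.

### Step 4: Assigning heights

We process the windows in order, adding their pieces and some crossings. When a window starts, its three initial gates already have distinct heights. For the first window these are $a,b,c$. Every new vertex will receive a lower and a higher neighbor. Small perturbations keep new heights different from those of earlier windows.

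Internal vertices of crossings get heights of their own. Edges incident with them, and edges joining two gates, get paths of their own. This costs $o(m)$ in total. We omit these edges, and terms $O_k(1)$, from the counts below. Every other edge has both ends in the pieces of one block.

*Windows that are not good.* Add the three crossings at the end of the window. Together with the pieces and an auxiliary triangle on the initial gates, they form a 2-connected graph. Take an ear decomposition starting from that triangle, and give each ear new monotone heights between those of its ends. Use one path per edge. The total cost for these windows is $O(m/k)$.

*Good windows.* We show that a good window costs at most
$$(2/3,4/3)K\sigma+O(k\sigma). \tag{3}$$

Number its blocks $1,\dots,K$, and divide them into $k$ *groups* of $k$ consecutive blocks. The wires will be named $L,M,U$. Write $L_0,\dots,L_K$ for the gates of $L$ at the block boundaries, and similarly for the others.

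Pieces are placed monotonically, in the order from (a) or its reverse. The interior of a piece may be put in any open interval between the heights of its gates. Interiors from different blocks that are put in the same interval can share heights, using only as many as the largest of them. Crossings are also placed monotonically.

By (a), all edges within a monotone stretch of one thick wire can be covered by $O(\sigma)$ paths: each block has $O(\sigma)$ such edges, and one path can take an edge from every block. By (b), the number of edges between two wires in a block is at most the sum of their average masses plus $O(\sigma/k)$.

**Case 1: $q\le\sigma/3$.** Let $M$ be the wire of average mass $p$. It has positive mass in every block, so its gates $M_j$ are distinct. Name the other wires so that $y(L_0)<y(U_0)$, and rescale so that $y(L_0)=-1$ and $y(U_0)=k+2$.

Let $L$ increase within $[-1,0)$ and let $U$ decrease within $(k+1,k+2]$. Add the crossing from $L_K$ up to $U_K$.

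For the group of blocks $e+1,\dots,e+k$, do the following.

- Give $M_{e+j}$ a new height very close to $j$, for $1\le j\le k$.
- Put the interior of $M$ in block $e+j+1$ into $(j+\frac14,j+\frac34)$, for $1\le j<k$. All groups share these heights.
- Place the first block of $M$ in the group between its gates, using new heights.
- Add the crossings from $L_{e+1}$ up to $M_{e+1}$ and from $M_{e+k}$ up to $U_{e+k}$.

Every new vertex now has a lower and a higher neighbor. The wire $M$ uses $O(k\sigma)$ heights, so the window uses $K(q+r)+O(k\sigma)$.

Cover the edges within wires, and all edges in the first block of each group, by $O(k\sigma)$ paths. Give each $L$–$U$ edge its own path, using $K(q+r)+O(k\sigma)$ paths.

The remaining edges go up from $L$ to $M$ or up from $M$ to $U$. Within a group, an $L$–$M$ edge in block $j$ and an $M$–$U$ edge in block $j+1$ lie on a common increasing path through $M_j$. Pairing them in this way covers them by $K(p+q)+O(k\sigma)$ paths, including those needed for unpaired edges.

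Up to $O(k\sigma)$, the cost is $K(q+r,\ \sigma+q)$. Since $r\le q\le\sigma/3$, this gives (3).

**Case 2: $q>\sigma/3$.** Let $U$ be the wire of average mass $r$, and let $L,M$ be the others. Both $L$ and $M$ have distinct gates at all block boundaries. By reflection and rescaling, assume $y(L_0)=0$ and $y(U_0)=K+2$. Let $U$ decrease within $(K+1,K+2]$. For $1\le j\le K$, set
$$y(L_j)=j,\qquad y(M_j)=\begin{cases}j-\frac14&\text{if }k\mid j,\\ j+\frac12&\text{otherwise.}\end{cases}$$

Put the interior of $L$ in block $j$ into $(j-1,j-\frac12)$. For $j\ge2$ with $k\nmid j$, put the interior of $M$ in block $j$ into $(j,j+\frac12)$, sharing heights with block $j+1$ of $L$. Place the other $k+1$ blocks of $M$ between their gates, using new heights.

Add the crossings from $L_1$ up to $M_1$, from $M_j$ up to $L_j$ for every positive multiple $j$ of $k$, and from $L_K$ up to $U_K$. Every new vertex now has a lower and a higher neighbor. The number of heights is $K(p+r)+O(k\sigma)$.

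Give each edge between $U$ and another wire its own path, using $K(p+q+2r)+O(k\sigma)$ paths. Cover the edges within wires, and all edges in the first and last blocks of groups, by $O(k\sigma)$ paths.

Every remaining edge goes up from $L$ to $M$. If it lies in the group $e+1,\dots,e+k$, then it lies on an increasing path from $L_e$ through $M_{e+k}$ to $L_{e+k}$. Such paths can be concatenated across all groups. Each group has $O(k\sigma)$ edges, so $O(k\sigma)$ paths cover all the remaining edges.

Up to $O(k\sigma)$, the cost is $K(\sigma-q,\ \sigma+r)$. Since $q>\sigma/3\ge r$, this gives (3).

In both cases an outer vertex of $G$ can occur only as an initial gate, and no covering path has an initial gate as an internal vertex.

### Step 5: Filling the cells

Let the subgraph induced by the vertices placed so far contain $\mu$ inner vertices of $G$. It contains all but $O(\sqrt m)$ vertices of the tripod, so $\mu\ge\rho-o(m)$. Summing over the windows, its cost is at most
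$$(2/3,4/3)\mu+O(m/k)+o(m).$$

Every boundary vertex of a nonempty cell has an unplaced neighbor. By (c), there are $e=O(m/k)+o(m)$ such vertices. Perturb them to have distinct heights, using at most $e$ extra heights. The nonempty cells are then ordered discs, by Fact 3.

Their total boundary length is at most $6e$. Indeed, their incidence graph with these vertices is planar and bipartite, and each cell has degree at least three in it.

By Lemma 5 and attainability, the cells cost at most
$$(\alpha,\beta)(m-\mu)+\varepsilon m/2+O((C+1)e).$$
Taking $k$ large enough proves the lemma. ∎

## 6. Optimal width for a prescribed outer order

Lemma 7 requires freedom to choose the outer order. We now remove that requirement.

**Proposition 9.** *The pair $(1,4/3)$ is attainable.*

*Proof.* Every solution has $h\le|G|$, so only paths need counting. Suppose the least $\beta$ for which $(1,\beta)$ is attainable exceeds $4/3$. Then there is a sequence of instances $G$, of sizes $m\to\infty$, that require $\beta m-o(m)$ paths. Lemma 8 gives $\rho(G)=o(m)$.

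Let $acv$ be an inner face, and let $\Gamma$ be a shortest path from $b$ to $v$ avoiding $a,c$. It has $o(m)$ vertices. Making $\Gamma$ either increasing or decreasing, between $a$ and $c$, gives a skeleton on $\Gamma\cup\{a,c\}$.

A *fan* is a nonempty disc bounded by a subpath of $\Gamma$, its base, and one vertex off $\Gamma$, its apex. Split its boundary into three arcs: the apex, the first vertex of the base, and the rest of the base. This defines its core and subcells.

The nonempty cells of the skeleton are fans with apex $a$ or $c$. Call them generation 0. The nonempty subcells of generation $g$ are again fans, and form generation $g+1$.

Since $\Gamma$ is shortest, bases in generation 1 have at most two edges. Bases in generation 2 therefore have one edge, and there is no generation 3. By (1), there are $o(m)$ fans in total. The inner vertices of their cores partition the vertices outside the skeleton.

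Choose a generation whose cores have total size at least $m/3-o(m)$. If it is generation 0, select all its fans. Otherwise each apex belongs to at most two of its fans, and we select one with the larger core for each apex. The selected cores have total size $\mu\ge m/6-o(m)$.

We use the following two schemes.

- **Scheme I.** Make $\Gamma$ increasing or decreasing, and apply Lemma 4 to the generations in turn. In every core, the apex is highest or lowest.
- **Scheme II**, for a chosen generation 1 or 2. Make $\Gamma$ increasing. Add each selected apex to the skeleton, just above the first vertex of its base. No selected apex lies inside a selected fan, so the selected fans are cells. In their cores the apex is now the middle vertex. Apply Lemma 4 to these fans, and Lemma 5 to their subcells and all other cells.

Each scheme combines solutions of $o(m)$ instances, including the selected cores, at extra cost $o(m)$.

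Label the apex of each selected core by 1. In generation 0, give label 2 to the other extreme vertex when $\Gamma$ increases. The remaining vertex gets label 3 and is extreme when $\Gamma$ decreases. In a later generation, label the other two vertices 2 and 3 arbitrarily; both are extreme in Scheme II.

Thus, for each label, some scheme makes that label extreme in all selected cores at once. By Lemma 7, for some label these cores need at most $4\mu/3+o(m)$ paths in total. Solve all other instances using attainability of $(1,\beta)$. This gives at most
$$\beta m-(\beta-4/3)\mu+o(m)$$
paths, a contradiction. ∎

## 7. Proof of Theorem 1

Let $f(G)$ be the minimum of $\max(h,w/2)$ over the solutions of $G$. Let $\alpha$ be the least number for which $(\alpha,2\alpha)$ is attainable, and suppose that $\gamma=\alpha-2/3>0$. Choose a sequence of instances $G$, of sizes $m\to\infty$, with
$$f(G)\ge\alpha m-o(m). \tag{4}$$

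By Lemma 8, for each $\varepsilon>0$ all instances $F$ satisfy
$$f(F)\le\alpha|F|-\gamma\rho(F)+\varepsilon|F|+C_\varepsilon. \tag{5}$$
In particular, $\rho(G)=o(m)$.

The *mass* of a cell is its number of inner vertices. A *gap* of a skeleton is an open interval between consecutive heights. A cell *spans* a gap if it has boundary vertices both below and above it.

**Claim.** *Take a skeleton with $o(m)$ vertices and a gap $J$. If two disjoint families of cells spanning $J$ have total masses $m_1\ge m_2$, then $m_2=o(m)$.*

*Proof.* Apply Lemma 5 to all cells, using $J$ for those in the two families. We obtain $o(m)$ instances $F$ whose solutions combine at extra cost $o(m)$. Summing (5) and comparing with (4) gives
$$\sum_F\rho(F)=o(m).$$

We can therefore apply Lemma 6 to every instance arising from the two families, with its designated side. There are still $o(m)$ instances, and the extra cost is still $o(m)$. Whatever solutions we now choose, all inner vertices of both families can be placed in $J$.

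Use Proposition 9 for the second family, and attainability of $(\alpha,2\alpha)$ everywhere else. The number of paths is at most
$$2\alpha m-2\gamma m_2+o(m).$$

The inner vertices of the two families are mutually nonadjacent, and their boundary vertices lie outside $J$. We can thus reparametrize their heights independently within $J$ so that they share heights. The total number of heights is at most
$$\alpha(m-m_1-m_2)+\max(\alpha m_1,m_2)+o(m)\le\alpha m-m_2/3+o(m),$$
where we used $m_1\ge m_2$ and $\alpha>2/3$. Now (4) forces $m_2=o(m)$. ∎

Sort the cells spanning a gap by decreasing mass, and assign them alternately to two families. The Claim then gives:

$(**)$ Apart from the largest one, the cells spanning a gap have total mass $o(m)$.

Call a cycle $Q$ *suitable* if it has $o(m)$ vertices, encloses a vertex, and its vertices split into two subpaths that are each induced in $G$. We construct a skeleton $\Sigma(Q)$ as follows.

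Take a minimum tripod at a vertex inside $Q$. Follow its paths from $a,b,c$ until they first meet $Q$, at $a',b',c'$. Shortcut them to induced paths $P_a,P_b,P_c$, which may be single vertices. The vertices $a',b',c'$ divide $Q$ into three arcs. Assign increasing heights in this order:

1. $P_a$, from $a$ to $a'$.
2. The interior of the arc from $a'$ to $c'$.
3. The interior of the arc from $a'$ to $b'$.
4. $P_b$, from $b$ to $b'$.
5. The interior of the arc from $b'$ to $c'$.
6. $P_c$, from $c'$ to $c$.

This is a skeleton with $o(m)$ vertices, none of them inside $Q$.

Split the arcs where $Q$ passes from one of its induced subpaths to the other. The height order then consists of at most eight consecutive runs, each inducing a path. No run contains the boundary cycle of a cell. Hence every cell spans one of the at most seven gaps between runs. All these gaps lie between $y(a')$ and $y(c')$.

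A breadth-first tree of $G$ rooted at $a$ has depth at most $\rho(G)+1=o(m)$. Every spanning tree of a triangulation has a fundamental cycle with at most two thirds of the vertices strictly on each side [7, proof of Lemma 2]. For our tree this cycle $Q$ is suitable, since paths toward the root are induced. It has at least $m/3-o(m)$ vertices on each side.

By $(**)$, at most seven cells of $\Sigma(Q)$ contain all but $o(m)$ vertices. So the largest cell $D$ inside $Q$ has mass at least $m/21-o(m)$. Every chord of $Q$ joins its two induced subpaths. The boundary $Q'$ of $D$ therefore consists of a subpath of each, and is suitable too.

In $\Sigma(Q')$, the disc $D$ is a single cell. Its boundary contains the new vertices $a'$ and $c'$, so it spans every gap between runs. For each such gap, apply the Claim to $\{D\}$ and the family of all other cells spanning that gap. Since $D$ has linear mass, the other family has mass $o(m)$.

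Thus all cells other than $D$ have total mass $o(m)$. But at least $m/3-o(m)$ vertices lie outside $Q$, and hence outside $D$. This contradiction shows that $(2/3,4/3)$ is attainable.

**Polynomial time.** Strengthen the definition of attainability by requiring, for each $\varepsilon$, a polynomial-time algorithm that finds the solution. The attainable pairs still form a closed set. For fixed parameters, all the constructions above take polynomial time and call previously given algorithms on $O(m)$ instances. In particular, Lemma 8 remains valid.

The proof of Proposition 9 and the proof just given each construct a bounded number of candidate solutions from such subroutines. In either proof, fix subroutines with error $1/j$ for every $j$. Let $\mathcal A_i$ construct all the candidates that are defined, for every $j\le i$, and return the best.

By minimality of $\beta$, respectively $\alpha$, the algorithm $\mathcal A_i$ has arbitrarily large inputs $G_i$ on which its value exceeds $(\beta-1/i)|G_i|$, respectively $(\alpha-1/i)|G_i|$. Use these as the extremal sequence. For every fixed $j$, each candidate then has value at least $\beta m-o(m)$, respectively $\alpha m-o(m)$. This is the only use the proofs make of extremality, so they give the same contradictions. ∎

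## 8. Proof of Theorem 2

Surround a vertex $o$ by vertex-disjoint nested triangles $\Delta_1,\dots,\Delta_k$, with $\Delta_k=u_0bc$ outermost. Add vertices $u_1,\dots,u_k$, each adjacent to $b$ and $c$, so that $u_{j-1}$ lies inside the triangle $u_jbc$. Triangulate, keeping the outer face $u_kbc$. The graph has $4k+1$ vertices.

Consider a straight-line grid drawing with $o$ at the origin. For every nonzero integer linear form $\varphi$, the maximum of $\varphi$ increases by at least one with each nested triangle. Thus
$$\max_{\Delta_k}\varphi\ge k,\qquad \min_{\Delta_k}\varphi\le-k. \tag{6}$$

Suppose first that $u_0$ maximizes some $\varphi\in\{x,-x,y,-y\}$ on $\Delta_k$. Since $u_{j-1}$ is interior to $u_jbc$, induction gives $\varphi(u_j)>\varphi(u_{j-1})$. Hence $\varphi(u_k)\ge2k$. By (6), the drawing has extent at least $3k$ in this coordinate.

Otherwise, $b$ and $c$ attain all four coordinate extremes of $\Delta_k$. After reflections,
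$$b=(-x_1,y_1),\qquad c=(x_2,-y_2),\qquad x_1,x_2,y_1,y_2\ge k.$$
Apply (6) to $x+y$. The vertex $u_0$ cannot attain both extremes, so $|y_1-x_1|\ge k$ or $|x_2-y_2|\ge k$. One of the four numbers is therefore at least $2k$, and $\max(x_1+x_2,\ y_1+y_2)\ge3k$. ∎

Since $3k>\lceil 2(4k+1)/3\rceil$ for every $k\ge5$, the conjecture already fails at $n=21$.
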